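# Stokes flow with Navier conditions on a wedge: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köhne, Saal and Westermann state a maximal $W^{2,p}$-regularity theorem for the Stokes system with inhomogeneous Navier conditions on a wedge of angle $\theta_0<\pi$. The theorem is false as stated, so it cannot be proved in its full range. Once a missing initial condition is added for $p<2$, it holds exactly when $\pi/\theta_0>3-2/p$ or $\theta_0=\pi/2$. We give a short proof for all these parameters. For all the remaining parameters of the original statement, the same proof gives a unique solution with at most two explicit corner terms. The argument uses the vorticity equation, one weighted energy identity, and the Cauchy kernel of a cylinder.

## 1. Results

### 1.1 The original statement

Let $G=\{r>0,\ 0<\theta<\theta_0\}\subset\mathbb R^2$ with $0<\theta_0<\pi$. Let $J=(0,T)$ with $T<\infty$, let $Q=J\times G$, and let $1<p<\infty$. Put
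$$\lambda=\pi/\theta_0>1,\qquad \beta=3-2/p\in(1,3).$$
Write $a^\perp=(-a_2,a_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\operatorname{curl}u=\partial_1u_2-\partial_2u_1$.

The sides $\Gamma_1=\{\theta=0\}$ and $\Gamma_2=\{\theta=\theta_0\}$ have tangents $\tau_1=-e_1$ and $\tau_2=(\cos\theta_0,\sin\theta_0)$, and outer normals $\nu_j=\tau_j^\perp$. Their union $\Gamma$ excludes the vertex. The limit at the vertex along $\Gamma_j$ is denoted by $\langle\cdot\rangle_j$.

The problem is
$$
\begin{gathered}
\partial_tu-\Delta u+\nabla q=f,\quad \operatorname{div}u=g\ \text{ in }Q,\qquad u(0)=u_0,\\
u\cdot\nu=h_0,\quad \alpha\,u\cdot\tau-\tau^TD_\pm(u)\nu=h_1\ \text{ on }J\times\Gamma,
\end{gathered}\tag{1}
$$
where $2\tau^TD_\pm(u)\nu=\partial_\tau(u\cdot\nu)\pm\partial_\nu(u\cdot\tau)$. Since $\operatorname{curl}u=\partial_\tau(u\cdot\nu)-\partial_\nu(u\cdot\tau)$, the last condition can be replaced by
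$$\operatorname{curl}u=h+b\cdot u\quad\text{on }J\times\Gamma.\tag{2}$$
Here $(h,b)=(2h_1+2\partial_\tau h_0,\,-2\alpha\tau)$ for $D_+$, and $(h,b)=(-2h_1,\,2\alpha\tau)$ for $D_-$.

For a domain $\Omega$ and a line or half-line $\Sigma$, put
$$
\begin{aligned}
\mathbb E(\Omega)&=W^{1,p}(J;L^p(\Omega))\cap L^p(J;W^{2,p}(\Omega)),\\
\mathbb F_\nu(\Sigma)&=W_p^{1-1/(2p)}(J;L^p(\Sigma))\cap L^p(J;W_p^{2-1/p}(\Sigma)),\\
\mathbb F_\tau(\Sigma)&=W_p^{1/2-1/(2p)}(J;L^p(\Sigma))\cap L^p(J;W_p^{1-1/p}(\Sigma)).
\end{aligned}
$$
Let $\widehat W^{-1,p}$ be the dual of $C_c^\infty(\overline G)$ normed by $\|\nabla\phi\|_{p'}$. The hypotheses of [1] are the following.

* **(H1)** $f\in L^p(Q)$, $g\in W_p^{1/2}(J;L^p)\cap L^p(J;W^{1,p})$ and $u_0\in W_p^{2-2/p}(G)$. On each side, $h_0\in\mathbb F_\nu$, $h_1\in\mathbb F_\tau$, $\alpha\in BUC^1$ and $\langle\alpha\rangle_j=0$.
* **(H2)** At $t=0$, $u_0$ satisfies the normal condition if $p>3/2$, the divergence condition if $p>2$, and the tangential condition if $p>3$.
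* **(H3)** The functional $\Lambda(t)\phi=\int_\Gamma h_0(t)\phi-\int_Gg(t)\phi$ belongs to $W^{1,p}(J;\widehat W^{-1,p})$.
* **(H4)** If $p>2$, then $\langle h\rangle_1=\langle h\rangle_2$. If also $\theta_0=\pi/2$, this common value equals $\langle\partial_\tau h_0\rangle_1+\langle\partial_\tau h_0\rangle_2$.

**Claim** ([1, Theorem 1.2]). *Let $p\notin\{3/2,2,3\}$ and $\beta\notin\{\lambda,2\lambda\}$. Under (H1)–(H4), problem (1) has a unique solution with $u\in\mathbb E(G)$ and $\nabla q\in L^p(Q)$.*

Uniqueness always refers to the pair $(u,\nabla q)$.

### 1.2 What is new

By Gauss's formula, a solution can exist only if
$$\Lambda(0)\phi=\int_Gu_0\cdot\nabla\phi\qquad\text{for all }\phi\in C_c^\infty(\overline G).\tag{I}$$
For $p>2$, the data $g$ and $h_0$ are continuous in time with values in $L^p$, so (I) follows from (H2). For $p<2$ it must be assumed.

Fix a smooth cutoff $\chi(r)$ equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. For integers $k\ge1$ define
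$$\psi_k=r^{k\lambda}\sin k\lambda\theta,\qquad \sigma_k=\nabla^\perp\psi_k,\qquad S_k=\nabla^\perp(\chi\psi_k).$$
Each $S_k$ is bounded, compactly supported, divergence free and tangent to $\Gamma$. Its curl $\Delta(\chi\psi_k)$ is smooth and vanishes on $\Gamma$ and near the vertex. Put
$$\mathcal W=W^{2,p}(G)^2+\operatorname{span}\{S_k:\ k\lambda<\beta\},$$
with the usual norm of a sum of spaces. Only $k=1,2$ can occur. Both div and curl map $\mathcal W$ boundedly into $W^{1,p}$, and Gauss's formula holds on $\mathcal W$.

**Theorem A.** *Let $p\notin\{2,3\}$ and $\beta\notin\{\lambda,2\lambda\}$. Assume (H1)–(H4), and also (I) if $p<2$. Then (1) has a unique solution with*
$$u\in W^{1,p}(J;L^p)\cap L^p(J;\mathcal W),\qquad \nabla q\in L^p(Q).$$

**Corollary B.** *Fix $p$, $\theta_0$ and $\alpha$ as in the Claim, and either sign in (1).*

1. *If $\lambda>\beta$ or $\lambda=2$, the Claim holds as stated for $p>2$. It holds with (I) added for $p<2$.*
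2. *Otherwise the Claim is false, even with (I) added.*
3. *For $p<2$, the Claim without (I) is false at every angle.*

*Proof.* With $z=x_1+ix_2$ we have $(\sigma_k)_1-i(\sigma_k)_2=-k\lambda z^{k\lambda-1}$. Hence
$$|\nabla^2\sigma_k|=C_k\,|k\lambda-2|\,r^{k\lambda-3},\qquad C_k>0.\tag{3}$$

(1) If $\lambda>\beta$, no $S_k$ occurs. If $\lambda=2$, only $S_1$ can occur, and it is smooth. In both cases $\mathcal W=W^{2,p}$.

(2) Now $\lambda<\beta$ and $\lambda\ne2$, so $S_1\in\mathcal W\setminus W^{2,p}$ by (3). The pair $u=tS_1$, $q=0$ solves (1) with
$$f=S_1-t\Delta S_1,\qquad h_1=t\alpha S_1\cdot\tau,\qquad g=0,\quad h_0=0,\quad u_0=0.$$
Here $f$ is bounded with bounded support. The function $h_1$ is Lipschitz on each side, has bounded support, and vanishes at $t=0$ and at the vertex. So (H1)–(H4) and (I) hold. By the uniqueness in Theorem A, there is no solution in $\mathbb E(G)$.

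(3) Take $u_0\in C_c^\infty(G)^2$ with $\operatorname{div}u_0\neq0$, and all other data zero. Then (H1)–(H4) hold but (I) fails. ∎

For a concrete counterexample take $\theta_0=3\pi/4$, $p=4$ and $\alpha=0$. Only $f$ is nonzero, and the solution has $|u|=\frac43t\,r^{1/3}$ near the vertex. It is not Lipschitz, whereas every $W^{2,4}(G)$ field is. Since $f$ is solenoidal and tangent to $\Gamma$, this also contradicts the main theorem of [2], on which [1] relies.

### 1.3 Earlier work and credit

Maier and Saal [3] proved maximal regularity for homogeneous perfect slip, with $W^{2,p}$ regularity for $p$ close to $1$. The paper [2] asserts this for all $p$. Bravin et al. [4] treat the stationary Navier problem in weighted $L^2$ spaces, with a regularity range limited by $\pi/\theta_0-1$. I know of no argument for the Claim other than [1], and of no earlier correction.

The argument of [1] uses [2, 3], the $H^\infty$-calculus and the Kalton–Weis theorem, third-order estimates for the Neumann problem, and Amann's anisotropic trace theorem on corners. The proof below uses none of these. It quotes no regularity theorem for the Stokes system, or for any equation on a domain with a corner.

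Several ideas are borrowed:

* Using the vorticity for slip conditions is classical; see [5], and [6] for $L^p$ estimates at a flat boundary.
* Logarithmic coordinates and the comparison of two weights are Kondrat'ev's method [7]. The $\psi_k$ are the usual Dirichlet corner singularities [8].
* The weighted test function in Lemma 3 comes from Krylov's half-space theory [9].

## 2. Classical facts used

**(F1) Sobolev spaces** [8, Ch. 1], [10]. We use the usual extension, embedding and trace theorems. We also use $\|\nabla v\|_p\le\varepsilon\|\nabla^2v\|_p+C_\varepsilon\|v\|_p$ on $G$ and on $G\cap\{r>\rho\}$. Functions in $W_p^{1-1/p}(\mathbb R_\pm)$ glue boundedly to a function in $W_p^{1-1/p}(\mathbb R)$ if $p<2$, or if $p>2$ and their values at $0$ agree.

**(F2) Hardy's inequalities.** On $(0,\infty)$ we have $\|\int_x^\infty m\|_p\le p\|xm\|_p$. On $G$, for $p\ne2$ and $j=1,2$, the inequalities along rays give $\|r^{-j}v\|_p\le C\|v\|_{W^{j,p}}$, provided all derivatives of $v$ of order less than $j-2/p$ vanish at $0$.

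**(F3) Whole-plane multiplier estimates** [11, Ch. IV]. For compactly supported $Y\in L^p(\mathbb R^2)$, we have $\|\nabla Y\|_p\le C\|(\partial_1+i\partial_2)Y\|_p$. If $w\in C(\overline J;L^2(\mathbb R^2))$, $w(0)=0$ and $(\partial_t+1-\Delta)w=\operatorname{div}F+f_0$, then $\|\nabla w\|_p\le C(\|F\|_p+\|f_0\|_p)$, with $C$ independent of $T$.

**(F4) Flat parabolic traces** [12, Chs. II, IV], [13]. Let $p\ne2,3$.

* We have $\mathbb E(\mathbb R^2)\subset C(\overline J;W_p^{2-2/p})$, and every element of $W_p^{2-2/p}(\mathbb R^2)$ occurs as an initial value.
* Restriction to a line $\Sigma$ maps $\mathbb E(\mathbb R^2)$ onto $\mathbb F_\nu(\Sigma)$. For $U\in\mathbb E(\mathbb R^2)$, both $U|_\Sigma$ and $\nabla U|_\Sigma$ lie in $\mathbb F_\tau(\Sigma)$.
* Let $\tilde h\in\mathbb F_\tau(\mathbb R)$, with $\tilde h|_{t=0}=0$ if $p>3$. Then some $V\in\mathbb E(\mathbb R^2_+)$ satisfies $V|_{t=0}=0$ and $\partial_2V|_{x_2=0}=\tilde h$.

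Extending $h_0$ from each side to a line by higher-order reflection and using the second item shows that $\partial_\tau h_0\in\mathbb F_\tau(\Gamma_j)$. Thus $h\in\mathbb F_\tau(\Gamma_j)$.

Fix smooth functions $\eta_1(\theta)$, $\eta_2(\theta)$ with sum $1$, such that $\eta_1=1$ near $\theta=0$ and $\eta_2=1$ near $\theta=\theta_0$. They satisfy $|\nabla^m\eta_j|\le Cr^{-m}$.

## 3. Recovering a field from its divergence and curl

Let $\mathcal C=\mathbb C/2i\theta_0\mathbb Z$ be the cylinder with coordinate $\zeta=s+i\theta$. Put
$$D=\partial_s+i\partial_\theta,\quad \overline D=\partial_s-i\partial_\theta,\quad L^p_\gamma=e^{\gamma s}L^p(\mathcal C),\quad W^{1,p}_\gamma=e^{\gamma s}W^{1,p}(\mathcal C).$$

**Lemma 1.**

(a) *If $\gamma\le\gamma'$, $Z\in L^p_\gamma+L^p_{\gamma'}$ and $DZ=0$, then $Z=\sum_{\gamma<k\lambda<\gamma'}c_ke^{k\lambda\zeta}$, where $k$ runs over integers.*

(b) *If $\gamma\notin\lambda\mathbb Z$, then $D$ and $\overline D$ are isomorphisms $W^{1,p}_\gamma\to L^p_\gamma$.*

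*Proof.* (a) Since $Z$ is holomorphic, its $k$th Fourier coefficient in $\theta$ is $c_ke^{k\lambda s}$. This coefficient lies in $e^{\gamma s}L^p(\mathbb R_-)$ and in $e^{\gamma's}L^p(\mathbb R_+)$. So $c_k=0$ unless $\gamma<k\lambda<\gamma'$.

(b) Injectivity follows from (a). Choose $m\in\mathbb Z$ with $(m-1)\lambda<\gamma<m\lambda$, and set
$$E(\zeta)=\frac{\lambda}{2\pi}\,\frac{e^{m\lambda\zeta}}{e^{\lambda\zeta}-1}.$$
The only pole of $E$ on $\mathcal C$ has principal part $1/(2\pi\zeta)$, so $DE=\delta_0$. The choice of $m$ gives $e^{-\gamma s}E\in L^1(\mathcal C)$.

For $K\in L^p_\gamma$, Young's inequality shows that $Z=E*K$ lies in $L^p_\gamma$, and $DZ=K$. Then $Y=e^{-\gamma s}Z$ and $DY$ lie in $L^p$. By (F3) and a partition of unity periodic in $s$, we get $Y\in W^{1,p}$. Complex conjugation gives the result for $\overline D$. ∎

Call $Z$ *symmetric* if $Z(\bar\zeta)=\overline{Z(\zeta)}$. By uniqueness, both inverses in (b) preserve symmetry.

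Identify $G$ with the strip $\Pi=\mathbb R\times(0,\theta_0)$ through $r=e^s$. To a field $u$ with polar components $u_r,u_\theta$ associate
$$Z_u=r(u_r-iu_\theta),$$
extended symmetrically to $\mathcal C$. Then $u\in L^p(G)$ if and only if $Z_u\in L^p_{\beta-2}$. On $\Pi$, direct computation gives
$$DZ_u=r^2(\operatorname{div}u-i\operatorname{curl}u),\qquad Z_{\nabla\varphi+\nabla^\perp\psi}=\overline D(\varphi-i\psi),\qquad Z_{\sigma_k}=-k\lambda e^{k\lambda\zeta}.\tag{4}$$

Suppose that $u,g,\omega\in L^p(G)$, that $\operatorname{curl}u=\omega$, and that $\int_G u\cdot\nabla\phi=-\int_G g\phi$ for all $\phi\in C_c^\infty(\overline G)$. Then
$$DZ_u=K\ \text{ on all of }\mathcal C,\quad\text{where $K$ is the symmetric extension of }r^2(g-i\omega).\tag{5}$$
Indeed, the real part of (5) is even in $\theta$, and testing it with even functions gives the assumed identity. The imaginary part need only be tested with odd functions. These vanish on $\partial\Pi$, so by density they are admissible in $\operatorname{curl}u=\omega$.

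**Lemma 2.** *Let $p\neq2$ and $\beta\notin\{\lambda,2\lambda\}$.*

(a) *For $\Lambda\in\widehat W^{-1,p}$ and $v\in L^p(G)^2$ there is exactly one $u=R(\Lambda,v)\in L^p(G)^2$ with*
$$\operatorname{curl}u=\operatorname{curl}v,\qquad \int_Gu\cdot\nabla\phi=\Lambda\phi\quad(\phi\in C_c^\infty(\overline G)).$$
*The map $R$ is linear and bounded.*

(b) *Let $g,\omega\in W^{1,p}(G)$, and let $h_0\in W_p^{2-1/p}(\Gamma_j)$ for $j=1,2$. If $p>2$ and $\theta_0=\pi/2$, assume*
$$\omega(0)=\langle\partial_\tau h_0\rangle_1+\langle\partial_\tau h_0\rangle_2.\tag{6}$$
*Let $u\in L^p(G)^2$ satisfy $\operatorname{curl}u=\omega$ and $\int_Gu\cdot\nabla\phi=\int_\Gamma h_0\phi-\int_Gg\phi$ for all $\phi\in C_c^\infty(\overline G)$. Then $u\in\mathcal W$, $\operatorname{div}u=g$, $u\cdot\nu=h_0$, and*
$$\|u\|_{\mathcal W}\le C\Big(\|u\|_p+\|(g,\omega)\|_{W^{1,p}}+\sum_j\|h_0\|_{W_p^{2-1/p}(\Gamma_j)}\Big).\tag{7}$$

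*Proof.* The assumptions imply that neither $\beta-2$ nor $\beta$ lies in $\lambda\mathbb Z$.

(a) Uniqueness follows from (5) and Lemma 1(a).

By Hahn–Banach, $\Lambda\phi=\int w\cdot\nabla\phi$ for some $w$ with $\|w\|_p=\|\Lambda\|$. Solve $\overline D(\varphi-i\psi)=Z_{v-w}$ in $W^{1,p}_{\beta-2}$, with $\varphi,\psi$ real. By (4), $v-w=\nabla\varphi+\nabla^\perp\psi$.

By symmetry, $\psi$ vanishes on $\partial\Pi$. Hence $\nabla^\perp\psi$ is an $L^p(G)$-limit of fields in $\nabla^\perp C_c^\infty(G)$, and so it annihilates every $\nabla\phi$. The field $u=w+\nabla^\perp\psi=v-\nabla\varphi$ has the required properties and bound.

(b) *Removing the values at the vertex.* Choose $a\in\mathbb R^2$ with $a\cdot\nu_j=\langle h_0\rangle_j$ for $j=1,2$. If $p<2$, put $P=a$. If $p>2$, put
$$P(x)=a+\tfrac12g(0)x+\tfrac12\omega(0)x^\perp+\begin{pmatrix}d_1&d_2\\ d_2&-d_1\end{pmatrix}x.$$
This field has divergence $g(0)$ and curl $\omega(0)$. The conditions $\partial_{\tau_j}(P\cdot\nu_j)=\langle\partial_\tau h_0\rangle_j$ read
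$$\tfrac12\omega(0)+d_2=\langle\partial_\tau h_0\rangle_1,\qquad \tfrac12\omega(0)+d_2\cos2\theta_0-d_1\sin2\theta_0=\langle\partial_\tau h_0\rangle_2.$$
They are solvable if $\theta_0\ne\pi/2$. If $\theta_0=\pi/2$, they are solvable with $d_1=0$ by (6).

Subtract $\chi P$ from $u$. Now $\langle h_0\rangle_j=0$. If $p>2$, then also $g(0)=\omega(0)=\langle\partial_\tau h_0\rangle_j=0$.

*Removing $h_0$.* Extend $h_0|_{\Gamma_j}$ to $V_j\in W^{2,p}(\mathbb R^2)$, so that $V_j(0)=0$. If $p>2$, subtract $\chi\,(x\cdot\nu_j)\,\partial_{\nu_j}V_j(0)$ from $V_j$. This keeps the trace and gives $\nabla V_j(0)=0$.

By (F2), $V_j/r^2$ and $\nabla V_j/r$ lie in $L^p$. So $U=\sum_j\eta_jV_j\nu_j$ satisfies $U\in W^{2,p}$, $\nabla U/r\in L^p$ and $U\cdot\nu=h_0$. We apply (F2) also to $g$ and $\omega$, and then subtract $U$ from $u$. This reduces the problem to
$$h_0=0,\qquad g/r,\ \omega/r\in L^p.$$
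All norms introduced so far are bounded by the right side of (7).

*Changing the weight.* Now (5) holds, and $e^{-\beta s}K\in W^{1,p}(\Pi)$. In particular $K,\partial_sK\in L^p_\beta$. Let $Z=D^{-1}K\in W^{1,p}_\beta$.

Since $D^{-1}$ is a convolution, also $\partial_sZ\in W^{1,p}_\beta$. The equation $i\partial_\theta Z=K-\partial_sZ$ then gives $e^{-\beta s}Z\in W^{2,p}(\Pi)$. In Cartesian terms, $Z=Z_v$ with
$$r^{-2}v,\quad r^{-1}\nabla v,\quad \nabla^2v\in L^p(G).$$
The function $Z_u-Z_v\in L^p_{\beta-2}+L^p_\beta$ is holomorphic and symmetric. Since $\beta-2>-\lambda$, Lemma 1(a) and (4) give
$$u=v+c_0\frac{x}{r^2}+\sum_{0<k\lambda<\beta}c_k\sigma_k,\qquad c_k\in\mathbb R.$$

Insert $\phi=\chi(r/\varepsilon)$ in $\int u\cdot\nabla\phi=-\int g\phi$ and let $\varepsilon\to0$. The $c_0$ term contributes $-c_0\theta_0$. All other terms tend to zero, because $r^{-2}v$ and $g$ lie in $L^p$ and the $\sigma_k$ are bounded near $0$. Thus $c_0=0$. By linear independence, $|c_k|\le C\|u-v\|_{L^p(G\cap\{r<1\})}$.

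For $k\lambda<\beta$, formula (3) gives $\nabla^2(\sigma_k-S_k)\in L^p(G)$. Hence $u-\sum c_kS_k$ and its second derivatives lie in $L^p$, and it belongs to $W^{2,p}$ by (F1). This proves (7). Gauss's formula identifies the divergence and the normal trace. ∎

## 4. The heat equation

Let $W^{-1,p}=(W_0^{1,p'}(G))^*$, and define
$$\mathcal H=\{w\in L^p(J;W^{1,p}(G))\cap W^{1,p}(J;W^{-1,p}):\ w|_{t=0}=0\}.$$
For $\mu\ge1$ write $|w|_\mu=\|e^{-\mu t}w\|_{L^p(Q)}$.

**Lemma 3.** *Let $1<p<\infty$ and $F,f_0\in L^p(Q)$. There is exactly one $w\in\mathcal H$ with*
$$\partial_tw-\Delta w=\operatorname{div}F+f_0,\qquad w|_\Gamma=0.$$
*With $C$ independent of $\mu\geq1$, it satisfies*
$$|w|_\mu+|\nabla w|_\mu\le C\big(|F|_\mu+\mu^{-1/2}|f_0|_\mu\big).\tag{8}$$

*Proof.* Replace $w$ by $e^{-t}w(t/\mu,x/\sqrt\mu)$. Since $G$ is invariant under dilations, it suffices to treat
$$Lw:=(\partial_t+1-\Delta)w=\operatorname{div}F+f_0$$
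and to prove, uniformly in $T$, that
$$\|w\|_p+\|\nabla w\|_p\le CN,\qquad N=\|F\|_p+\|f_0\|_p.\tag{9}$$

First let $F,f_0\in C_c^\infty(Q)$. The usual $L^2$ energy solution $w$ is smooth in time with values in $H_0^1(G)$. It is bounded by the weak maximum principle. In Steps 1 and 2 assume $p\ge2$.

*Step 1: bounds for $w$ and $w/r$.* Test with $|w|^{p-2}w$ and absorb the gradient term by Young's inequality. This gives
$$\|w\|_p^p\le CN^2\|w\|_p^{p-2}+N\|w\|_p^{p-1},$$
so $\|w\|_p\le CN$.

Note that $G\subset\{x_2>0\}$. For $\varepsilon>0$ put
$$\ell=x_2+\varepsilon,\qquad v=w/\ell,\qquad \varphi=\ell|v|^{p-2}v,\qquad M^p=\iint_Q\ell^2|v|^{p-2}|\nabla v|^2.$$
Since $w$ is bounded and $\ell\ge\varepsilon$, we have $\varphi\in L^2(J;H_0^1)$ and $M<\infty$. The product rule gives the identity
$$\nabla w\cdot\nabla\varphi=(p-1)\ell^2|v|^{p-2}|\nabla v|^2+\partial_2(\ell|v|^p).\tag{10}$$
The last term has integral zero. Expanding it and using Cauchy–Schwarz gives $\|v\|_p^p\le pM^{p/2}\|v\|_p^{p/2}$. Hence $\|v\|_p\le CM$.

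Now test the equation with $\varphi=\ell^{2-p}|w|^{p-2}w$. The term $\iint(\partial_tw+w)\varphi$ is nonnegative. By (10) and Hölder's inequality,
$$
\begin{aligned}
(p-1)M^p&\le\iint_Q|F|\big(|v|^{p-1}+(p-1)\ell|v|^{p-2}|\nabla v|\big)+\iint_Q|f_0||w||v|^{p-2}\\
&\le C\big(NM^{p-1}+N^2M^{p-2}\big).
\end{aligned}
$$
Thus $M\le CN$. Letting $\varepsilon\to0$ yields
$$\|w/r\|_p\le\|w/x_2\|_p\le CN.\tag{11}$$

*Step 2: the gradient.* Let $\eta=\eta_1$, and extend $\eta w$ by zero to the half-plane $x_2>0$. By (11) with exponent $2$, it lies in $L^2(J;H_0^1(\mathbb R^2_+))$. In the half-plane,
$$L(\eta w)=\operatorname{div}(\eta F-2w\nabla\eta)+\eta f_0+m,\qquad m=w\Delta\eta-F\cdot\nabla\eta.$$
By (11), $\|w\nabla\eta\|_p+\|x_2m\|_p\le CN$. By (F2), $m=\partial_2\tilde m$, where $\tilde m=-\int_{x_2}^\infty m$ satisfies $\|\tilde m\|_p\le CN$.

Odd reflection in $x_2$ and (F3) now give $\|\nabla(\eta_1w)\|_p\le CN$. The same argument applies to $\eta_2w$, using the line through $\Gamma_2$. Adding the two bounds proves (9) for $p\ge2$.

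*Step 3: duality.* Let $w^*$ solve the backward Dirichlet problem
$$(-\partial_t+1-\Delta)w^*=\operatorname{div}F^*+f_0^*,\qquad w^*(T)=0,$$
with data in $C_c^\infty(Q)$. Then
$$\iint_Q(f_0^*w-F^*\cdot\nabla w)=\iint_Q(f_0w^*-F\cdot\nabla w^*).\tag{12}$$
For $p<2$, estimate (9) for $w^*$ with exponent $p'$ therefore gives (9) for $w$. Density of the data gives existence for every $p$.

Finally, (9) also applies to $\partial_tw^*$, so $w^*\in W^{1,p'}(J;W_0^{1,p'})$. Hence $w^*$ is an admissible test function for any solution $w\in\mathcal H$ with zero trace, and (12) holds for that $w$. This proves uniqueness. ∎

## 5. Proof of Theorem A

Write $\alpha_j(r)$ for $\alpha|_{\Gamma_j}$, and extend $b$ to $G$ by
$$b=\mp2\sum_j\eta_j(\theta)\alpha_j(r)\tau_j.$$
Since $\alpha_j(0)=0$, this field is Lipschitz and $|b|\le C\min(r,1)$.

### Step 1. Reduction to zero initial data

By (F1) and (F4), choose $U\in\mathbb E(\mathbb R^2)^2$ with $U(0)=u_0$ on $G$. Subtracting $U$ from $u$ replaces $(f,g,h_0,h)$ by
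$$(f-\partial_tU+\Delta U,\quad g-\operatorname{div}U,\quad h_0-U\cdot\nu,\quad h-\operatorname{curl}U+b\cdot U).$$
The new data have the following properties, which are all that we use.

* We have $f\in L^p(Q)$ and $g\in L^p(J;W^{1,p})$. On each side, $h_0\in\mathbb F_\nu$ and $h\in\mathbb F_\tau$.
* We have $\Lambda\in W^{1,p}(J;\widehat W^{-1,p})$ and $\Lambda(0)=0$. This follows from (H3) and (I), because $\int U\cdot\nabla\phi$ has been subtracted from $\Lambda\phi$.
* If $p>3$, then $h|_{t=0}=0$, by (H2).
* (H4) still holds. Indeed, for $p>2$ the field $U(t)$ is $C^1$ for almost every $t$, and $b(0)=0$. For $\theta_0=\pi/2$ we also have $\sum_j\partial_{\tau_j}(U\cdot\nu_j)=\operatorname{curl}U$.

We now seek $u$ in the Banach space
$$\mathbb X=\{u\in W^{1,p}(J;L^p)\cap L^p(J;\mathcal W):\ u(0)=0\}.$$

### Step 2. Extension of $h$

Choose rotated coordinates in which $G=\{y_2>c|y_1|\}$. By (H4) and the gluing statement in (F1), the function $\tilde h(t,y_1)=h(t,y_1,c|y_1|)$ lies in $\mathbb F_\tau(\mathbb R)$. Take $V$ from (F4) and set
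$$H_0(t,y)=(\partial_2V)(t,y_1,y_2-c|y_1|)=\partial_{y_2}\big[V(t,y_1,y_2-c|y_1|)\big].$$
The change of variables is bi-Lipschitz. So the first expression shows that $H_0\in L^p(J;W^{1,p})$ with trace $h$. The second shows that $H_0\in W^{1,p}(J;W^{-1,p})$ with initial value zero. Thus $H_0\in\mathcal H$.

### Step 3. Prescribed boundary vorticity

Let $H\in\mathcal H$. If $p>2$ and $\theta_0=\pi/2$, assume that $H(t,0)=\sum_j\langle\partial_\tau h_0(t)\rangle_j$ for almost every $t$. We show that
$$
\begin{gathered}
\partial_tu-\Delta u+\nabla q=f,\quad\operatorname{div}u=g\ \text{ in }Q,\\
u\cdot\nu=h_0,\quad\operatorname{curl}u=H\ \text{ on }J\times\Gamma
\end{gathered}\tag{13}
$$
has a unique solution with $u\in\mathbb X$ and $\nabla q\in L^p(Q)$.

Every element of $L^p(J;W^{-1,p})$ has the form $\operatorname{div}F+f_0$ with $F,f_0\in L^p(Q)$. So Lemma 3, applied to $\omega-H$, gives a unique $\omega\in\mathcal H$ with
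$$\partial_t\omega-\Delta\omega=\operatorname{curl}f,\qquad \omega|_\Gamma=H|_\Gamma.\tag{14}$$
Define
$$v(t)=\int_0^t(f+\nabla g+\nabla^\perp\omega)\,dt',\qquad u(t)=R(\Lambda(t),v(t)).\tag{15}$$
By Lemma 2(a), $u\in W^{1,p}(J;L^p)$ and $u(0)=0$. By (14), $\operatorname{curl}u=\operatorname{curl}v=\omega$.

Lemma 2(b) applies at almost every time. The linear estimate (7) gives both measurability and $p$-integrability of $u$ with values in $\mathcal W$. Hence $u\in\mathbb X$, $\operatorname{div}u=g$ and $u\cdot\nu=h_0$.

Since $\Delta u=\nabla g+\nabla^\perp\omega$, we have
$$f+\Delta u-\partial_tu=\partial_t(v-u)\in L^p(Q).$$
This field is curl free and $G$ is simply connected, so it is a gradient $\nabla q$. This proves existence.

Conversely, the curl of any solution lies in $\mathcal H$ and solves (14), so it equals $\omega$. Gauss's formula and Lemma 2(a) then force (15). This proves uniqueness.

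### Step 4. The friction term

We first show that, for every $\varepsilon>0$,
$$\|b\cdot u\|_{W^{1,p}}\le\varepsilon\|u\|_{\mathcal W}+C_\varepsilon\|u\|_p\qquad(u\in\mathcal W).\tag{16}$$
Only $\min(r,1)\nabla u$ needs an estimate. Since $|\nabla S_k|\le C/r$, we have
$$\|r\nabla u\|_{L^p(G\cap\{r<\rho\})}\le C(\rho+\rho^{2/p})\|u\|_{\mathcal W}.$$
Choose $\rho$ small. On $G\cap\{r>\rho\}$ the space $\mathcal W$ embeds in $W^{2,p}$, so the interpolation inequality in (F1) completes the proof of (16).

Consequently $b\cdot u\in\mathcal H$ for every $u\in\mathbb X$. If $p>2$, this function vanishes at the vertex, because $u(t)$ is bounded and $|b|\le Cr$.

By Step 3 we may therefore define $\mathcal Ku\in\mathbb X$ as the solution of (13) with $f=0$, $g=0$, $h_0=0$ and $H=b\cdot u$. Let $u^0$ solve (13) with the given data and $H=H_0$; this is allowed by (H4). By (2) and the uniqueness in Step 3, problem (1) is equivalent to
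$$u=u^0+\mathcal Ku.\tag{17}$$

Give $\mathbb X$ the equivalent norm
$$\|u\|_{\mathbb X,\mu}=|\partial_tu|_\mu+\|e^{-\mu t}u\|_{L^p(J;\mathcal W)}.$$
Since $u(0)=0$, Young's convolution inequality gives
$$|u|_\mu\le\mu^{-1}|\partial_tu|_\mu.\tag{18}$$

Let $H=b\cdot u$ and $\omega=\operatorname{curl}\mathcal Ku$. By (15), $\partial_t\mathcal Ku=R(0,\nabla^\perp\omega)$. Together with (7) and (18), this gives
$$\|\mathcal Ku\|_{\mathbb X,\mu}\le C\big(|\omega|_\mu+|\nabla\omega|_\mu\big).$$
The function $\omega-H$ solves the problem of Lemma 3 with $F=\nabla H$ and $f_0=-b\cdot\partial_tu$. By (8), (16) and (18),
$$
\begin{aligned}
\|\mathcal Ku\|_{\mathbb X,\mu}&\le C\big(|H|_\mu+|\nabla H|_\mu+\mu^{-1/2}|\partial_tu|_\mu\big)\\
&\le C\big(\varepsilon+C_\varepsilon\mu^{-1}+\mu^{-1/2}\big)\|u\|_{\mathbb X,\mu}.
\end{aligned}
$$
Here $C$ is independent of $\varepsilon$ and $\mu$. Choose $\varepsilon$ small and then $\mu$ large. Then $\mathcal K$ is a contraction, so (17) has exactly one solution. This proves Theorem A. ∎

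## References

1. M. Köhne, J. Saal, L. Westermann, *Optimal regularity for the Stokes equations on a 2D wedge domain subject to Navier boundary conditions*, arXiv:2410.24063.
2. M. Köhne, J. Saal, L. Westermann, *Optimal Sobolev regularity for the Stokes equations on a 2D wedge domain*, Math. Ann. 379 (2021); arXiv:1804.06706.
3. S. Maier, J. Saal, *Stokes and Navier–Stokes equations with perfect slip on wedge type domains*, Discrete Contin. Dyn. Syst. Ser. S 7 (2014).
4. M. Bravin, M. V. Gnann, H. Knüpfer, N. Masmoudi, F. B. Roodenburg, J. Sauer, *Well-posedness of the Stokes equations on a wedge with Navier-slip boundary conditions*, arXiv:2407.15517.
5. T. Clopeau, A. Mikelić, R. Robert, *On the vanishing viscosity limit for the 2D incompressible Navier–Stokes equations with the friction type boundary conditions*, Nonlinearity 11 (1998).
6. H. Dong, D. Kim, T. Phan, *Boundary Lebesgue mixed-norm estimates for non-stationary Stokes systems with VMO coefficients*, arXiv:1910.00380.
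7. V. A. Kondrat'ev, *Boundary value problems for elliptic equations in domains with conical or angular points*, Trudy Moskov. Mat. Obshch. 16 (1967).
8. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
9. N. V. Krylov, *Weighted Sobolev spaces and Laplace's equation and the heat equations in a half space*, Comm. Partial Differential Equations 24 (1999).
10. R. A. Adams, J. J. F. Fournier, *Sobolev Spaces*, 2nd ed., Academic Press, 2003.
11. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
12. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasilinear Equations of Parabolic Type*, American Mathematical Society, 1968.
13. R. Denk, M. Hieber, J. Prüss, *Optimal $L^p$–$L^q$-estimates for parabolic boundary value problems with inhomogeneous data*, Math. Z. 257 (2007).
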